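\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bX}{\overline{X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dlog}{d\log}

\begin{document}

\title{Center of Mass Arrangements and the Homology of Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complement of the $p$-fold center of mass arrangement consists of
the configurations of $k$ points in the plane whose $p$-element
subsets have distinct centroids. For an odd prime $p$, Cohen and
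Kamiyama asked whether its inclusion into the configuration space,
taken modulo the symmetric group, is an isomorphism in mod $p$
homology with sign coefficients, and whether it has a stable $p$-local
cross-section. We show that the first statement holds exactly when
$k\le p+1$, and the second exactly when $k<2p$. We also determine the
image in mod $p$ homology for every prime, with trivial or sign
coefficients. As soon as parallelograms are excluded, the image is the
subalgebra generated by the classes involving at most $p$ points.
\end{abstract}

\section{Introduction}

Configuration spaces provide combinatorial models for iterated loop
spaces (May~\cite{may}, Segal~\cite{seg}). Through these models, many
maps of unstable homotopy theory can be described by elementary
operations on finite sets of points. The book by Cohen, Lada and
May~\cite{clm} is the standard source for the resulting homology
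calculations.

Let $F_k$ be the space of ordered $k$-tuples of distinct points of
$\C$. Its quotient $B_k=F_k/\Sigma_k$ by the symmetric group is a
classifying space for the braid group. The mod $p$ homology of $B_k$
was found by Fuks~\cite{fuk} for $p=2$ and by
F.~Cohen~\cite[III]{clm} for all primes. Write $\F_p(\pm)$ for the
sign representation. After a shift of degrees, the direct sum of the
groups $H_*(B_k;\F_p(\pm))$ is the mod $p$ homology of
$\Omega^2S^{2n+1}$.

The $p$th James--Hopf map sends a configuration to the collection of
its $p$-element subsets. In order to make this map take values in a
double loop space, one has to place these subsets at distinct points
of the plane. Cohen and Kamiyama~\cite{ck} proposed to place each
subset at its centroid. For $k>t$ they defined $M(t,k)\subset F_k$ by
the condition that the $t$-element subsets have distinct centroids,
and they put $M(t,k)=F_k$ for $k\le t$. This space is the complement
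of the {\it center of mass arrangement}. For example, $M(2,k)$
consists of the configurations which contain no parallelogram,
degenerate or not.

They raised two questions for odd primes $p$. The first
\cite[\S2]{ck} is whether
\begin{equation}
\label{question}
H_*(M(p,k)/\Sigma_k;\F_p(\pm))\longrightarrow H_*(B_k;\F_p(\pm))
\end{equation}
is an isomorphism for all $k$. The affirmative answer is recorded by
Tamaki~\cite[Conjecture 1.1]{tam} as the Cohen--Kamiyama conjecture.
It would give a $p$-local model of $\Omega^2S^{2n+1}$. As is shown
in~\cite{ck}, the Moore space $P^{2np+1}(p)$ would then be a $p$-local
retract of $\Sigma^2\Omega^2S^{2n+1}$, and the fibre of the double
suspension would be the fibre of a map
$\Omega^2S^{2np+1}\to S^{2np-1}$. Such statements belong to Gray's
program~\cite{gra} for refining the work of Cohen, Moore and
Neisendorfer~\cite{cmn}.

The second question \cite[\S1]{ck} is whether the inclusion
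$M(p,k)/\Sigma_k\to B_k$ has a stable $p$-local cross-section. For
$p=2$ and $k\ge4$, Cohen and Kamiyama used the second James--Hopf map
and homology operations to prove that the inclusion is not surjective
in mod $2$ homology. Their method gave no obstruction at odd primes.

Tamaki~\cite{tam} studied the case of four points by means of the
Salvetti complex and gave another proof of the result at the prime
$2$. He also stated that $M(2,4)/\Sigma_4\to B_4$ is an isomorphism in
homology with coefficients $\F_p(\pm)$ for odd $p$. We will see that
this last statement is incorrect. We know of no other work on the two
questions.

Here we answer both questions for all $p$ and $k$. The map
(\ref{question}) is an isomorphism only when $k\le p+1$, that is, only
when $M(p,k)=F_k$ (Corollary~\ref{conjecture}). A stable $p$-local
cross-section exists if and only if $k<2p$ (Theorem~\ref{section}).
For the applications to homotopy theory it would have been enough for
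$\Omega^2S^{2n+1}$ to be a $p$-local retract of the proposed model.
This also fails, even stably (Corollary~\ref{loops}).

The failure of injectivity is visible rationally. It comes from edges
of the arrangement which have no symmetry, and by counting edges and
chambers we find the order of growth of the homology
(Theorem~\ref{growth}). The failure of surjectivity concerns torsion
and lies deeper. Our main theorem (Theorem~\ref{main}) identifies the
image in homology with the subalgebra generated by the classes which
involve at most $p$ points. The reason is the following. Divide a
configuration without parallelograms into blocks, and forget the
position of each block while remembering its shape. No two blocks have
the same shape, so the wreath product still acts freely after this
information is lost. The space of shapes has too small a dimension to
carry the higher generators.

Section 2 introduces the arrangements and collects the known results
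that we use. Section 3 treats rational homology. In Section 4 we
construct the classes which lie in the image, and in Section 5 we
prove that there are no others. The answers to the two questions are
deduced in Section 6. Section 7 discusses higher dimensions and what
remains open. One transfer calculation is left to the Appendix.

\section{Arrangements and braid spaces}

Let $r\ge1$ and $k\ge0$ be integers. For $I\subset\{1,\dots,k\}$,
write $x_I:=\sum_{i\in I}x_i$. Let $\cC_{r,k}$ be the arrangement in
$\C^k$ which consists of the hyperplanes
\[
x_I=x_J\qquad(I\cap J=\emptyset,\ \ 1\le|I|=|J|\le r).
\]
Denote its complement by $X(r,k)$ and put $\bX(r,k):=X(r,k)/\Sigma_k$.
We have
\[
F_k=X(1,k)\supset X(2,k)\supset X(3,k)\supset\cdots,
\]
and all these spaces coincide when $k\le3$. Every hyperplane contains
$\one=(1,\dots,1)$. The arrangement $\cC_{2,k}$ is the
complexification of the mid-hyperplane arrangement of Kamiya, Orlik,
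Takemura and Terao~\cite{kott}.

Cohen and Kamiyama also ask their first question for the spaces
$M'(t,k):=\bigcap_{1\le s\le t}M(s,k)$, where $k\ge t$. For $k<t$ they
put $M'(t,k):=F_k$.

\begin{lemma}
\label{compare}
We have $M(t,k)=X(\min\{t,k-t\},k)$ for $k>t$, and $M'(t,k)=X(t,k)$
for $k\ge t$.
\end{lemma}

\begin{proof}
Removing the common elements of two distinct $t$-element sets leaves
two disjoint $s$-element sets. A given pair of disjoint $s$-element
sets arises in this way exactly when $1\le s\le t$ and $t+s\le k$.
This gives the first assertion, and the second follows from it.
\end{proof}

An {\it edge} of an arrangement is an intersection of some of its
hyperplanes. For a hyperplane $H=\ker\ell$, let $\omega_H$ be the
cohomology class of $(2\pi i)^{-1}\dlog\ell$.

\begin{theorem}[Brieskorn \cite{bri}; see {\cite[Ch.~3, 5]{ot}}]
\label{brieskorn}
Let $X$ be the complement of a central complex arrangement. Then
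\[
H^j(X;\Z)=\bigoplus_Y H_Y,
\]
where $Y$ runs over the edges of codimension $j$. The group $H_Y$ is
free abelian. It is spanned by the products
$\omega_{H_1}\cdots\omega_{H_j}$ with $H_1\cap\dots\cap H_j=Y$, and
each such product is nonzero.
\end{theorem}

In particular, a linear symmetry of the arrangement permutes the
summands in the same way as it permutes the edges.

\begin{lemma}
\label{dimension}
Suppose that a finite group $G$ acts linearly on $\C^d$, preserves a
central arrangement, and acts freely on its complement $Z$. Then the
homology of $Z/G$ with any local coefficients vanishes above degree
$d$. For $k\ge1$, that of $\bX(r,k)$ vanishes above degree $k-1$.
\end{lemma}

\begin{proof}
The quotient is a smooth affine variety of dimension $d$. By the
Andreotti--Frankel theorem \cite[Theorem 7.2]{mil}, it has the
homotopy type of a CW complex of dimension at most $d$. For the last
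assertion, first translate the centroid to the origin.
\end{proof}

Fix a prime $p$, and let $\cS$ be either $\F_p$ or $\F_p(\pm)$. Define
\[
A_{k,n}:=H_n(B_k;\cS),\qquad A_k:=\bigoplus_nA_{k,n},\qquad
A:=\bigoplus_kA_k.
\]
We call $k$ the {\it weight} and $n$ the {\it degree}. Placing two
configurations side by side makes $A$ an algebra. Let $q\ge1$ be even
if $\cS=\F_p$ and odd if $\cS=\F_p(\pm)$. When $A_{k,n}$ is put in
total degree $qk+n$, the algebra $A$ becomes the Pontryagin algebra
$H_*(\Omega^2S^{q+2};\F_p)$.

\begin{theorem}[F.~Cohen {\cite[III]{clm}}]
\label{cohen}
The algebra $A$ is as follows.
\begin{itemize}
\item[(a)] If $p$ is odd and $\cS=\F_p(\pm)$, then
\[
A=\Lambda[a_0,a_1,\dots]\otimes\F_p[b_1,b_2,\dots].
\]
Here $a_j$ has weight $p^j$ and degree $p^j-1$, and $b_j=\beta a_j$ is
its Bockstein.
\item[(b)] If $p$ is odd and $\cS=\F_p$, then
\[
A=\F_p[e]\otimes\Lambda[u_0,u_1,\dots]\otimes\F_p[v_1,v_2,\dots].
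\]
Here $e$ has weight $1$ and degree $0$, the class $u_j$ has weight
$2p^j$ and degree $2p^j-1$, and $v_j=\beta u_j$.
\item[(c)] If $p=2$, then $A=\F_2[a_0,a_1,\dots]$, where $a_j$ has
weight $2^j$ and degree $2^j-1$.
\end{itemize}
In cases {\rm(a)} and {\rm(c)}, the natural map
\[
\iota:H_*(B_k;\cS)\longrightarrow H_*(\Sigma_k;\cS)
\]
is injective. Moreover, $H_*(B_k;\Q(\pm))=0$ for $k\ge2$.
\end{theorem}

The map $\iota$ is the weight $k$ part of
$H_*(\Omega^2S^{q+2})\to H_*(\Omega^\infty\Sigma^\infty S^q)$. It is
injective in cases (a) and (c) because the listed generators go to
distinct free generators of the target \cite[I, \S4]{clm}. We refer to
the three cases as (a), (b) and (c) throughout.

\section{The rational homology of $\bX(r,k)$}

In this section $r\ge2$. The dimension of $H_j(\bX(r,k);\Q(\pm))$ is
the multiplicity of the sign representation in $H^j(X(r,k);\Q)$. We
begin with four and five points.

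\begin{lemma}
\label{small}
For $k=4$ and $k=5$, the sign representation occurs in
$H^2(X(r,k);\Q)$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2,\omega_3$ be the classes of the hyperplanes
defined by
\begin{gather*}
y_1=x_1+x_2-x_3-x_4,\qquad y_2=x_1+x_3-x_2-x_4,\\
y_3=x_1+x_4-x_2-x_3.
\end{gather*}
Each transposition in $\Sigma_4$ fixes one of these hyperplanes and
interchanges the other two. Hence $\Sigma_4$ acts by the sign on
\[
\eta:=\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1
=(\omega_2-\omega_1)(\omega_3-\omega_1).
\]
The three terms belong to the three edges $x_a=x_b$, $x_c=x_d$ with
$\{a,b,c,d\}=\{1,2,3,4\}$. So $\eta\ne0$ by Theorem~\ref{brieskorn}.

For $k=5$ there is one such class, up to sign, for each $4$-element
set of indices. These five classes involve disjoint sets of edges and
are therefore independent. They span the representation induced from
the sign representation of $\Sigma_4$, which contains the sign
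representation of $\Sigma_5$.
\end{proof}

\noindent
{\em Remark.} The case $k=4$ contradicts Theorem 1.3 in the arXiv
version of~\cite{tam}, since a mod $p$ homology isomorphism between
finite free complexes is also a rational one. The nonvanishing can be
checked without Theorem~\ref{brieskorn}. The torus $|y_j|=j$
$(j=1,2,3)$, $\sum x_i=0$ lies in $X(2,4)$, and
$\omega_1\eta=\omega_1\omega_2\omega_3$ takes the value $\pm1$ on it.

\medskip

For larger $k$ we look for edges without symmetry. Let
$E=\{s_1<\dots<s_k\}$ be a set of integers. Call $E$ {\it rigid} if
the plane $Y_E$ spanned by $\one$ and $(s_1,\dots,s_k)$ is an edge of
$\cC_{r,k}$. This means that the equations $x_I=x_J$ of $\cC_{r,k}$
satisfied by $E$ determine it up to an affine transformation. Konyagin
and Lev~\cite{kl} used the same correspondence between sets and linear
relations to count Freiman isomorphism classes.

The set $\{0,1,2,3,4\}$ is rigid, because the relations $0+3=1+2$,
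$1+4=2+3$ and $0+4=1+3$ force the four consecutive differences to be
equal. Rigidity is preserved when we adjoin a new element of the form
\begin{equation}
\label{adjoin}
t_1+\dots+t_s-t_{s+1}-\dots-t_{2s-1}\qquad(2\le s\le r),
\end{equation}
where the $t_i$ are distinct elements already present.

\begin{lemma}
\label{regular}
Suppose that there are $N$ rigid sets of size $k$, none symmetric
under a reflection and no two affinely equivalent. Then
$H^{k-2}(X(r,k);\Q)$ contains $N$ copies of the regular representation
of $\Sigma_k$.
\end{lemma}

\begin{proof}
A permutation which carries $Y_E$ to $Y_{E'}$ is induced by a real
affine bijection between $E$ and $E'$. So the $N$ edges have trivial
stabilizers and lie in distinct orbits. Apply
Theorem~\ref{brieskorn}.
\end{proof}

\begin{theorem}
\label{rational}
If $r\ge2$ and $k\ge4$, then $H_*(\bX(r,k);\Q(\pm))\ne0$.
\end{theorem}

\begin{proof}
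By Lemma~\ref{small} we may assume $k\ge6$. The set
$E=\{0,1,\dots,k-2,k\}$ is obtained from $\{0,1,2,3,4\}$ by the steps
$j=(j-1)+1-0$ and $k=(k-2)+2-0$, so it is rigid. It contains $1$ but
not $k-1$, so it is not symmetric. Lemma~\ref{regular} applies.
\end{proof}

\begin{example}
\label{five}
\rm
The space $X=M(3,5)=X(2,5)$ gives the first nontrivial case of
(\ref{question}). The characteristic polynomial of its arrangement is
\[
t(t-1)(t-7)(t-8)(t-9),
\]
as was found in~\cite{kott} by counting points over finite fields. Let
$P$ be the quotient of $X$ by the affine group of $\C$. Then
$H^*(X;\Q)=H^*(P;\Q)\otimes H^*(\C^*;\Q)$ equivariantly, and $P$ has
Euler characteristic $(-6)(-7)(-8)=-336$.

A point of $P$ with nontrivial stabilizer is a configuration with a
rotational symmetry. A centrally symmetric one contains a
parallelogram, so only regular pentagons occur. They do lie in $X$,
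and each of the $24$ five-cycles fixes four points of $P$. Let $m_j$
be the multiplicity of the sign representation in $H^j(P;\Q)$. The
Lefschetz formula gives
\[
m_0-m_1+m_2-m_3=\frac{-336+24\cdot4}{120}=-2.
\]
The class $\eta$ comes from $P$, so $m_2\ge1$ and $m_1+m_3\ge3$. Thus
for $p=3$ and $k=5$, the source of (\ref{question}) has dimension at
least $8$. The target is zero by Theorem~\ref{cohen}.
\end{example}

The total homology of $B_k$ has dimension at most $2^{k-1}$. That of
$\bX(r,k)$ is much larger.

\begin{theorem}
\label{growth}
Fix $r\ge2$. Over any field, and with trivial or sign coefficients,
the total dimension of $H_*(\bX(r,k))$ is $k^{(2r-2+o(1))k}$ as
$k\to\infty$.
\end{theorem}

\begin{proof}
It is enough to prove the lower bound over $\Q$. Put
$h=\lfloor k/\log k\rfloor$ and
\[
R:=\{0,1\}\cup\{2^i,\,2^i+1\mid 1\le i\le 2h+2\}.
\]
This set has $4h+6$ elements. It is rigid, since $5=4+1-0$ and, for
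$i\ge2$,
\[
2^{i+1}=2^i+(2^i+1)-1,\qquad 2^{i+1}+1=2^i+(2^i+1)-0.
\]
Consider the numbers (\ref{adjoin}) with $s=r$ in which the added
terms are taken from $2^{h+1},\dots,2^{2h}$ and the subtracted terms
from $2,\dots,2^h$. They lie between $0$ and $2^{2h+1}$. By the
uniqueness of binary expansions, there are
$L=\binom hr\binom h{r-1}$ of them. Adjoin to $R$ any $k-|R|$ of those
not in $R$.

The resulting sets are rigid and have minimum $0$ and maximum
$2^{2h+2}+1$. They all contain $2$, and none contains $2^{2h+2}-1$. So
the only affine bijection between two of them is the identity. By
Lemma~\ref{regular}, the dimension is at least
\[
\binom{L-|R|}{k-|R|}\ge\left(\frac{L-|R|}{k}\right)^{k-|R|}
=k^{(2r-2+o(1))k}.
\]

For the upper bound we use the Salvetti complex~\cite{sal}, which is
equivariantly homotopy equivalent to $X(r,k)$. It has one cell for
each pair consisting of a real chamber and one of its faces, and
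$\Sigma_k$ permutes the cells freely. Such a pair amounts to an edge
$Y$, a chamber of the subarrangement of hyperplanes containing $Y$,
and a chamber of the restriction to $Y$.

By the theorems of Zaslavsky~\cite{zas} and Whitney (see~\cite{ot}),
the chambers of a central arrangement are as numerous as its subsets
with no broken circuit. These subsets are independent. So in rank $j$
the number of chambers is at most $2^j$ times the number of bases.
Our arrangement has rank $k-1$ and $N\le k^{2r}$ hyperplanes.
Summing over $j=\operatorname{codim}Y$, we find that the quotient
complex has at most
\[
\frac{2^{k-1}}{k!}\sum_j\binom Nj\binom N{k-1-j}
=\frac{2^{k-1}}{k!}\binom{2N}{k-1}\le k^{(2r-2+o(1))k}
\]
cells.
\end{proof}

\section{Classes in the image}

Fix $r\ge2$. Let $\cI_{k,n}\subset A_{k,n}$ be the image of
$H_n(\bX(r,k);\cS)$, and put $\cI:=\bigoplus\cI_{k,n}$. Let $A^0$ be
the subalgebra of $A$ generated by the classes of weight at most $p$.
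In the three cases of Theorem~\ref{cohen}, it is
\[
\text{(a)}\ \ \Lambda[a_0,a_1]\otimes\F_p[b_1],\qquad
\text{(b)}\ \ \F_p[e]\otimes\Lambda[u_0],\qquad
\text{(c)}\ \ \F_2[a_0,a_1].
\]

\begin{lemma}
\label{product}
The image $\cI$ is a subalgebra of $A$.
\end{lemma}

\begin{proof}
Two given classes are carried by the quotients of compact invariant
sets $K\subset X(r,k)$ and $K'\subset X(r,l)$. For $\varepsilon,L>0$,
consider the equivariant map
\[
K\times K'\longrightarrow\C^{k+l},\qquad
(x,y)\longmapsto(x,\varepsilon y+L\one).
\]
A defining form of $\cC_{r,k+l}$ pulls back to
$\ell(x)+\varepsilon\ell'(y)+L\ell'(\one)$, where $\ell$ and $\ell'$
are its parts in the first $k$ and the last $l$ variables.

If $\ell'(\one)=0$, then each of $\ell,\ell'$ is either zero or a
defining form of $\cC_{r,k}$, respectively $\cC_{r,l}$, and they are
not both zero. For small $\varepsilon$, no pullback of this kind
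vanishes on $K\times K'$. Having fixed $\varepsilon$, take $L$ so
large that no pullback with $\ell'(\one)\ne0$ vanishes and the last
$l$ points lie to the right of the first $k$. The map then takes
values in $X(r,k+l)$, and in $F_{k+l}$ it represents the product.
\end{proof}

The proof of the next lemma adapts Cohen's argument for the
configuration space of $p$ points \cite[III]{clm}. It works because
the hyperplanes are defined over $\Q$.

\begin{lemma}
\label{weightp}
In case {\rm(a)}, we have $A_p\subset\cI$.
\end{lemma}

\begin{proof}
Put $X=X(r,p)$, and let $\Gamma\subset\Sigma_p$ be generated by a
$p$-cycle. The representation $\Q^p/\Q\one$ of $\Gamma$ is
irreducible. Hence $\Gamma$ permutes the edges of codimension $j$
freely for $0<j<p-1$. By Theorem~\ref{brieskorn}, $H^j(X;\F_p)$ is a
free $\F_p[\Gamma]$-module in this range.

Consider the spectral sequence
\[
E_2^{i,j}=H^i(\Gamma;H^j(X;\F_p))\Longrightarrow
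H^{i+j}(X/\Gamma;\F_p).
\]
For $0<j<p-1$ we have $E_2^{i,j}=0$ if $i>0$, while $E_2^{0,j}$
consists of norms. A norm is the restriction of a transfer, so it is a
permanent cycle. Thus no nonzero differential ends in position $(n,0)$
with $n\le p-1$. Dually, $H_n(X/\Gamma;\F_p)\to H_n(\Gamma;\F_p)$ is
onto for $n\le p-1$.

Since $\Gamma$ is a Sylow subgroup on which the sign is trivial,
$H_n(\Gamma;\F_p)\to H_n(\Sigma_p;\cS)$ is onto. Therefore the
composite
\[
H_n(\bX(r,p);\cS)\longrightarrow A_{p,n}
\stackrel{\iota}{\longrightarrow}H_n(\Sigma_p;\cS)
\]
is onto for $n\le p-1$. As $\iota$ is injective, the first map is
onto. Finally, $A_{p,n}=0$ for $n\ge p$.
\end{proof}

The generators of $A^0$ not covered by Lemma~\ref{weightp} have weight
$k\le2$, and there $X(r,k)=F_k$. Together with Lemma~\ref{product},
this gives

\begin{corollary}
\label{lower}
In all three cases, $A^0\subset\cI$.
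\end{corollary}

\section{Classes outside the image}

We keep $r\ge2$ fixed. Call an element of $A$ {\it special} if it is
one of the generators of weight greater than $p$ listed in
Theorem~\ref{cohen}, or a $p^i$th power of such a generator of
polynomial type. First we reduce the inclusion $\cI\subset A^0$ to a
statement about special elements.

\begin{lemma}
\label{primitive}
Suppose that $z\in\cI_{K,n}$ does not lie in $A^0$, and that $K$ is as
small as possible. Then $z=z_0+z_1$, where $z_0\in A^0\cap A_{K,n}$
and $z_1$ is a nonzero linear combination of special elements of
$A_{K,n}$.
\end{lemma}

\begin{proof}
Choose $q>K$ of the parity corresponding to $\cS$. Let $C_r$ be the
space of configurations in $\coprod_k\bX(r,k)$ with labels in $S^q$,
where a point is deleted when its label is the base point. This is
well defined because deleting a point maps $X(r,k)$ into $X(r,k-1)$.
The space $C_1$ is the usual model of $\Omega^2S^{q+2}$
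\cite{may,seg}.

Filter $C_r$ by the number of points, as in~\cite{cmt}. The $k$th
quotient is the Thom space of a bundle of rank $qk$ over $\bX(r,k)$
with orientation system $\cS$. By Lemma~\ref{dimension}, its reduced
mod $p$ homology lies in degrees $qk,\dots,qk+k-1$ for $k\ge1$. Since
$q>K$, no nonzero differential of the filtration spectral sequence
begins or ends in weight at most $K$. Hence
\[
H_{qk+j}(C_r;\F_p)=H_j(\bX(r,k);\cS)\qquad(k\le K,\ \ 0\le j<q),
\]
compatibly with the inclusion $C_r\subset C_1$. By the same separation
of degrees, the coproduct $\psi$ of $H_*(C_1;\F_p)=A$ preserves weight
and degree on classes of weight at most $K$. Naturality of the
diagonal gives $\psi(z)\in\cI\otimes\cI$.

The generators of weight at most $K$ are primitive. Indeed, weight
minus degree is additive. It equals $1$ for $a_j$, $e$ and $u_j$, and
it equals $2$ for $b_j$ and $v_j$. A nontrivial term could therefore
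occur only in $\psi(b_j)$ or $\psi(v_j)$, and it would be a tensor
product of two generators of the first kind. Since $p$ is then odd,
the weights of two such generators cannot add up to $p^j$ in case (a),
or to $2p^j$ with $j\ge1$ in case (b).

These generators thus generate a tensor product of exterior and
polynomial Hopf algebras, each on one primitive generator. The
primitives of this Hopf algebra are spanned by the generators and the
$p^i$th powers of the polynomial ones. Let $\rho$ be its Hopf
endomorphism which fixes the generators of weight at most $p$ and
kills the others. By the minimality of $K$, the reduced coproduct
$\bar\psi(z)$ lies in $A^0\otimes A^0$. So
\[
\bar\psi(\rho z)=(\rho\otimes\rho)\bar\psi(z)=\bar\psi(z).
\]
Hence $z_1:=z-\rho z$ is a nonzero primitive in the kernel of $\rho$.
It is a combination of special elements, and we take $z_0:=\rho z$.
\end{proof}

The next lemma is where the absence of parallelograms is used.

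\begin{lemma}
\label{shapes}
In cases {\rm(a)} and {\rm(c)}, we have $\cI_{pm,n}=0$ for
$n>(p-1)m$.
\end{lemma}

\begin{proof}
Put $k=pm$ and $X=X(r,k)$. Divide the indices into $m$ blocks of size
$p$, and let $G=\Sigma_p\wr\Sigma_m$ be the stabilizer of this
partition. Let $V$ be the quotient of $\C^k$ by the vectors which are
constant on each block. It has dimension $(p-1)m$, and a difference
$x_i-x_j$ within a block is a linear form on $V$. Let $Z\subset V$ be
the complement of the hyperplanes
\[
x_i-x_j=0,\qquad x_i-x_j=x_a-x_b,
\]
where $i\ne j$ lie in one block and $a\ne b$ lie in another. The
second equation says $x_i+x_b=x_j+x_a$. So the projection restricts to
a $G$-map $X\to Z$.

We claim that $G$ acts freely on $Z$. If $g$ fixes the class of $x$,
then $x_{g(i)}-x_{g(j)}=x_i-x_j$ whenever $i$ and $j$ lie in one
block. The hyperplanes of the second kind force $g$ to preserve each
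block. Then $x_{g(i)}-x_i$ is constant on a block and has sum zero
there, so it vanishes. The hyperplanes of the first kind give $g=1$.

By Lemma~\ref{dimension}, $H_n(Z/G;\cS)=0$. By naturality of the
transfer, the composite
\[
H_n(X/\Sigma_k;\cS)\longrightarrow A_{k,n}
\stackrel{\iota}{\longrightarrow}H_n(\Sigma_k;\cS)
\stackrel{\rm tr}{\longrightarrow}H_n(G;\cS)
\]
is equal to
\[
H_n(X/\Sigma_k;\cS)\stackrel{\rm tr}{\longrightarrow}H_n(X/G;\cS)
\longrightarrow H_n(Z/G;\cS)\longrightarrow H_n(G;\cS),
\]
and is therefore zero. The index $(pm)!/((p!)^m\,m!)$ of $G$ is prime
to $p$, so the transfer in the first line is injective. So is $\iota$.
It follows that $\cI_{k,n}=0$.
\end{proof}

In case (b) the map $\iota$ is not injective, and we need another way
to detect classes. We use blocks of size two and remember their
directions. The map $\tau$ below is a homological form of the second
James--Hopf map, which Cohen and Kamiyama used at the prime $2$. We
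write $Y_{hG}$ for the Borel construction on a $G$-space $Y$.

Let $p$ be odd, let $m\ge2$, and take coefficients in $\F_p$. Let
$G=\Sigma_2\wr\Sigma_m\subset\Sigma_{2m}$ be the stabilizer of the
perfect matching $\mu_0=\{\{1,2\},\dots,\{2m-1,2m\}\}$. Let $\Sigma_m$
permute the factors of $T:=(S^1)^m$. Define $\delta:F_{2m}\to T$ by
\[
\delta(x)_c:=\frac{(x_{2c-1}-x_{2c})^2}{|x_{2c-1}-x_{2c}|^2}
\qquad(1\le c\le m).
\]
This map is equivariant with respect to $G\to\Sigma_m$. The point
$o=(-1,\dots,-1)$ of $T$ is fixed, and $\Sigma_m$ acts on the
orientation at $o$ by the sign. Using the Thom isomorphism, we obtain
\begin{multline*}
\tau:A_{2m,n}\stackrel{\rm tr}{\longrightarrow}H_n(F_{2m}/G)
\stackrel{\delta_*}{\longrightarrow}H_n(T_{h\Sigma_m})\\
\longrightarrow H_n(T_{h\Sigma_m},(T\setminus\{o\})_{h\Sigma_m})
\cong H_{n-m}(\Sigma_m;\F_p(\pm)).
\end{multline*}

\begin{lemma}
\label{kernel}
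In case {\rm(b)}, the kernel of $\tau$ on $A_{2m}$ is $eA_{2m-1}$.
\end{lemma}

This statement involves only the ordinary configuration spaces. It is
proved in the Appendix.

\begin{lemma}
\label{pairs}
In case {\rm(b)}, we have $\cI_{2m,n}\subset eA$ for $n>m\ge2$.
\end{lemma}

\begin{proof}
On $X(r,2m)$ the $m$ numbers $(x_{2c-1}-x_{2c})^2$ are nonzero. They
are also distinct, since an equality between two of them gives a
parallelogram. So the restriction of $\delta$ factors equivariantly
through
\[
Z:=\{(w_1,\dots,w_m)\in(\C^*)^m\mid w_c\ne w_d\text{ for }c\ne d\}.
\]
The group $\Sigma_m$ acts freely on $Z$, and $H_n(Z/\Sigma_m)=0$ by
Lemma~\ref{dimension}. Hence $\tau$ vanishes on $\cI_{2m,n}$. Apply
Lemma~\ref{kernel}.
\end{proof}

\begin{theorem}
\label{main}
Let $p$ be any prime, let $\cS$ be $\F_p$ or $\F_p(\pm)$, and let
$r\ge2$. The image of
\[
\bigoplus_kH_*(\bX(r,k);\cS)\longrightarrow\bigoplus_kH_*(B_k;\cS)
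\]
is the subalgebra generated by the classes of weight at most $p$.
\end{theorem}

\begin{proof}
By Corollary~\ref{lower}, it remains to prove $\cI\subset A^0$.
Suppose that this fails, and take $z=z_0+z_1\in\cI_{K,n}$ as in
Lemma~\ref{primitive}.

In case (a), the special elements are $a_j$ and $b_j^{p^i}$ with
$j\ge2$ and $i\ge0$. For them the pair $(K,K-n)$ is $(p^j,1)$ or
$(p^{i+j},2p^i)$. In case (c), they are $a_j^{2^i}$ with $j\ge2$, and
the pair is $(2^{i+j},2^i)$. In every instance $K=pm$ with $K-n<m$,
that is, $n>(p-1)m$. Lemma~\ref{shapes} gives $z=0$, a contradiction.

In case (b), the special elements are $u_j$ and $v_j^{p^i}$ with
$j\ge1$ and $i\ge0$. The pair $(K,K-n)$ is $(2p^j,1)$ or
$(2p^{i+j},2p^i)$. Thus $K=2m$ with $n>m\ge3$. The algebra $A^0$
vanishes above degree $1$, so $z=z_1$. A nonzero combination of
special elements is not divisible by $e$. This contradicts
Lemma~\ref{pairs}.
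\end{proof}

\begin{corollary}
\label{zero}
If $p$ is odd and $r\ge2$, then
$H_n(\bX(r,k);\F_p)\to H_n(B_k;\F_p)$ is zero for all $n\ge2$ and all
$k$.
\end{corollary}

\section{The questions of Cohen and Kamiyama}

We take sign coefficients first.

\begin{theorem}
\label{sign}
Let $p$ be odd and $r\ge2$. The map
\[
H_*(\bX(r,k);\F_p(\pm))\longrightarrow H_*(B_k;\F_p(\pm))
\]
is injective if and only if $k\le3$. It is surjective if and only if
$k<p^2$ or $k\not\equiv0,1\pmod p$.
\end{theorem}

\begin{proof}
For $k\le3$ the map is the identity. Let $k\ge4$ and suppose that it
is injective. By Theorem~\ref{main}, its source is isomorphic to the
weight $k$ part of $A^0$, compatibly with the Bockstein. This part is
either zero or has a basis
\[
a_0^{\epsilon}a_1b_1^{m-1},\quad a_0^{\epsilon}b_1^m
\qquad(k=pm+\epsilon,\ \ \epsilon\in\{0,1\},\ \ m\ge1).
\]
The Bockstein carries the first element to the second, up to sign. So
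the Bockstein homology vanishes. The groups $H_*(\bX(r,k);\Z(\pm))$
are finitely generated, and it follows that they are finite. This
contradicts Theorem~\ref{rational}.

If $k<p^2$, then $A_k\subset A^0$. If $k\not\equiv0,1\pmod p$, then
$A_k=0$. For every other $k$, there is a monomial
$a_0^{\epsilon}b_1^sb_2$ of weight $k$, and it does not lie in $A^0$.
The last assertion now follows from Theorem~\ref{main}.
\end{proof}

With Lemma~\ref{compare}, we obtain

\begin{corollary}
\label{conjecture}
The Cohen--Kamiyama conjecture is false for every odd prime $p$. The
map {\rm(\ref{question})} is an isomorphism if and only if $k\le p+1$.
The corresponding map for $M'(p,k)$ is an isomorphism if and only if
$k\le\max\{3,p-1\}$.
\end{corollary}

Next we turn to cross-sections. The case $p=r=2$ of the following
theorem is due to Cohen and Kamiyama \cite[Theorem 1.2]{ck}.

\begin{theorem}
\label{section}
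Let $p$ be any prime and $r\ge2$. The inclusion $i:\bX(r,k)\to B_k$
has a stable $p$-local cross-section up to homotopy if and only if
$k<2p$. The same is true for $M(p,k)/\Sigma_k$ and
$M'(p,k)/\Sigma_k$.
\end{theorem}

\begin{proof}
Let $k\ge2p$. By Theorem~\ref{main}, the image in mod $p$ homology
misses $e^{k-2p}v_1$ if $p$ is odd, and it misses $a_0^{k-4}a_2$ if
$p=2$. So there is no cross-section.

Let $k<2p$. Since $i$ is the identity for $k\le3$, we may assume that
$k\ge4$, and hence that $p$ is odd. Then $H_*(B_k;\F_p)$ has the basis
$e^k$, $e^{k-2}u_0$. The discriminant $\Delta:B_k\to\C^*$ induces the
abelianization of the braid group, so it is a mod $p$ homology
isomorphism. The map $i$ is onto on fundamental groups, because
$\bX(r,k)$ is the complement of a complex hypersurface in $B_k$.
Choose $\gamma:\C^*\to\bX(r,k)$ with $\Delta i\gamma\simeq{\rm id}$.
Then $i\gamma\Delta$ induces the identity on $H_*(B_k;\F_p)$. As $B_k$
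has the homotopy type of a finite complex, this map is a stable
$p$-local equivalence. Thus $\gamma\Delta\circ(i\gamma\Delta)^{-1}$ is
a cross-section.

The last assertion follows from Lemma~\ref{compare}.
\end{proof}

The models proposed in~\cite{ck} are the spaces $M_p(\C,S^{2n-1})$ and
$M'_p(\C,S^{2n-1})$ of configurations in $M(p,k)$, respectively
$M'(p,k)$, with labels in $S^{2n-1}$.

\begin{corollary}
\label{loops}
Let $p$ be odd and $n\ge1$. In mod $p$ homology, the natural map from
either model to $\Omega^2S^{2n+1}$ is not injective. It is surjective
in degrees below $2np^2-2$, but not in degree $2np^2-2$. In
particular, it has no $p$-local cross-section, even stably.
\end{corollary}

\begin{proof}
The stable splittings of~\cite{cmt} are compatible with these maps;
see also \cite[\S4]{ck}. So the map in homology is the direct sum over
$k$ of the maps (\ref{question}), or of their analogues for $M'$, with
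degrees raised by $(2n-1)k$. It is not injective by
Theorem~\ref{sign}. By Lemma~\ref{compare} and Theorem~\ref{main} its
image is $A^0$; note that $A_k\subset A^0$ for $k\le p+1$. The class
of lowest total degree outside $A^0$ is $b_2$, in degree
$(2n-1)p^2+p^2-2=2np^2-2$.
\end{proof}

\section{Concluding remarks}

The center of mass construction does not give a $p$-local model of
$\Omega^2S^{2n+1}$, and the obstruction is already present when only
parallelograms are removed. Our results do not decide the statements
about Moore spaces and the double suspension which such a model would
have implied.

Cohen and Kamiyama \cite[Remarks 2.7]{ck} also asked about points in
$\C^d$. By a result of D.~Cohen, F.~Cohen and Xicot\'encatl
\cite[\S2]{ccx}, replacing $\C$ by $\C^d$ only multiplies the degrees
in $H^*(X(r,k))$ by $2d-1$. This identification is equivariant, since
the generators are indexed by the hyperplanes and are permuted with
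them. So for $r\ge2$ and $k\ge4$ the sign representation still occurs,
by Theorem~\ref{rational}, while it does not occur for $r=1$. The
analogue of the conjecture therefore fails for every $d$.

Two problems remain. We have not determined the image in homology for
$d>1$, where there are more homology operations. For $d=1$ we know the
order of growth of the kernel, but not its individual Betti numbers or
its torsion.

\section{Appendix}

We prove Lemma~\ref{kernel}, keeping the notation $G$, $\mu_0$, $T$,
$o$ and $\delta$ introduced before it.

A class in $eA_{2m-1}$ comes from the subspace of $B_{2m}$ in which
one point has larger real part than all the others. In any perfect
matching of such a configuration, the pair containing this point is
not vertical. Hence $\delta$ maps the preimage of this subspace into
$T\setminus\{o\}$, and $\tau(eA_{2m-1})=0$.

A comparison of cases (a) and (b) of Theorem~\ref{cohen} shows that
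\[
\dim A_{2m}/eA_{2m-1}=\dim H_*(B_m;\F_p(\pm)).
\]
The map $\iota:H_*(B_m;\F_p(\pm))\to H_*(\Sigma_m;\F_p(\pm))$ is
injective. It is therefore enough to prove that the image of $\tau$
contains the image of $\iota$.

Let $G$ act on $F_m$ and on $\F_p(\pm)$ through $\Sigma_m$, and put
$E:=EG\times F_m$. The kernel of $G\to\Sigma_m$ has order $2^m$, which
is prime to $p$. So the complex $C_*(E)\otimes_G\F_p(\pm)$ computes
$H_*(B_m;\F_p(\pm))$. Fix a cycle $w$ in this complex.

Let $U:=(S^1)^m$, on which $G$ acts by permuting the coordinates and
changing their signs. Give each circle the cell structure with
vertices $\pm1$. The fundamental cellular cycle $s$ of $U$ spans a
copy of $\F_p(\pm)$. Thus $w\otimes s$ is a cycle in
$C_*(E)\otimes_GC_*(U)$, and it represents a class in
$H_*((F_m\times U)_{hG})$. Define the $G$-map
$\kappa:F_m\times U\to F_{2m}$ by
\[
\kappa(y,\theta):=(y_1+\varepsilon\theta_1,\,y_1-\varepsilon\theta_1,
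\,\dots,\,y_m+\varepsilon\theta_m,\,y_m-\varepsilon\theta_m),
\]
where $\varepsilon=\frac13\min_{c\ne d}|y_c-y_d|$. Let $z\in A_{2m}$
be the image of $[w\otimes s]$. We will show that
\begin{equation}
\label{value}
\tau(z)=\pm2^m\iota[w].
\end{equation}

The fibre of the covering $F_{2m}/G\to B_{2m}$ is the set of perfect
matchings of the configuration. The pullback of this covering to
$(F_m\times U)_{hG}$ is therefore
\[
\coprod_\mu(F_m\times U)_{hG_\mu},
\]
where $\mu$ runs over representatives of the $G$-orbits of perfect
matchings of $\{1,\dots,2m\}$, and $G_\mu\subset G$ is the stabilizer
of $\mu$. The transfer of $w\otimes s$ has components
$w_\mu\otimes s$, where $w_\mu$ is the transfer of $w$ to $G_\mu$.
Choose $\sigma\in\Sigma_{2m}$ which carries $\mu$ to $\mu_0$. The
component $\mu$ is mapped to $T_{h\Sigma_m}$ by
$\delta_\mu:=\delta\sigma\kappa$, which is equivariant with respect to
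conjugation by $\sigma$ followed by $G\to\Sigma_m$. The coordinates of
$\delta_\mu(y,\theta)$ are the squared directions of the pairs of
$\mu$ in the configuration $\kappa(y,\theta)$.

First take $\mu=\mu_0$ and $\sigma=1$. Then $G_\mu=G$ and
$\delta_\mu(y,\theta)=(\theta_1^2,\dots,\theta_m^2)$. The map $U\to T$
sends $s$ to $2^m$ times the fundamental cycle of $T$. So this
component contributes $\pm2^m\iota[w]$ to $\tau(z)$.

Now let $\mu\ne\mu_0$. The set
\[
D:=\{c\mid\{2c-1,2c\}\notin\mu\}
\]
is nonempty and $G_\mu$-invariant. For $c\in D$, replace the points
$y_c\pm\varepsilon\theta_c$ by $y_c\pm t\varepsilon\theta_c$, and let
$t$ decrease from $1$ to $0$. A pair of $\mu$ which contains one of
these points has its other member near a different $y_d$. Hence the
directions of all pairs of $\mu$ remain defined. This gives an
equivariant homotopy from $\delta_\mu$ to a map which factors through
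the projection
\[
F_m\times U\longrightarrow F_m\times(S^1)^{\{1,\dots,m\}\setminus D}.
\]
The projection of tori is cellular, and its target has no cells of
dimension $m$. It therefore sends $s$, and with it $w_\mu\otimes s$,
to zero.

Thus only $\mu_0$ contributes. This proves (\ref{value}), and since
$p$ is odd, Lemma~\ref{kernel} follows. \qed

\begin{thebibliography}{99}

\bibitem{bri} E. Brieskorn, Sur les groupes de tresses, in: {\it
S\'eminaire Bourbaki 1971/72}, Lecture Notes in Math. 317, Springer,
1973, 21--44.

\bibitem{ccx} D. C. Cohen, F. R. Cohen and M. Xicot\'encatl, Lie
algebras associated to fiber-type arrangements, {\it Int. Math. Res.
Not.} (2003), 1591--1621; arXiv:math/0005091.

\bibitem{ck} F. R. Cohen and Y. Kamiyama, Configurations and
parallelograms associated to centers of mass, {\it Geom. Topol.
Monogr.} {\bf 11} (2007), 17--32.

\bibitem{clm} F. R. Cohen, T. J. Lada and J. P. May, {\it The Homology
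of Iterated Loop Spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{cmt} F. R. Cohen, J. P. May and L. R. Taylor, Splitting of
certain spaces $CX$, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 84}
(1978), 465--496.

\bibitem{cmn} F. R. Cohen, J. C. Moore and J. A. Neisendorfer, The
double suspension and exponents of the homotopy groups of spheres,
{\it Ann. of Math.} {\bf 110} (1979), 549--565.

\bibitem{fuk} D. B. Fuks, Cohomology of the braid group mod 2, {\it
Funct. Anal. Appl.} {\bf 4} (1970), 143--151.

\bibitem{gra} B. Gray, EHP spectra and periodicity I, II, {\it Trans.
Amer. Math. Soc.} {\bf 340} (1993), 595--616, 617--640.

\bibitem{kott} H. Kamiya, P. Orlik, A. Takemura and H. Terao, Ranking
patterns of the unfolding model and arrangements, arXiv:math/0404343
(2004).

\bibitem{kl} S. V. Konyagin and V. F. Lev, Combinatorics and linear
algebra of Freiman's isomorphism, {\it Mathematika} {\bf 47} (2000),
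39--51.

\bibitem{may} J. P. May, {\it The Geometry of Iterated Loop Spaces},
Lecture Notes in Math. 271, Springer, 1972.

\bibitem{mil} J. Milnor, {\it Morse Theory}, Princeton University
Press, 1963.

\bibitem{ot} P. Orlik and H. Terao, {\it Arrangements of Hyperplanes},
Springer, 1992.

\bibitem{sal} M. Salvetti, Topology of the complement of real
hyperplanes in $\C^N$, {\it Invent. Math.} {\bf 88} (1987), 603--618.

\bibitem{seg} G. Segal, Configuration-spaces and iterated loop-spaces,
{\it Invent. Math.} {\bf 21} (1973), 213--221.

\bibitem{tam} D. Tamaki, On the homology of configuration spaces
associated to centers of mass, arXiv:1004.0039 (2010).

\bibitem{zas} T. Zaslavsky, Facing up to arrangements: face-count
formulas for partitions of space by hyperplanes, {\it Mem. Amer. Math.
Soc.} {\bf 154} (1975).

\end{thebibliography}

\end{document}
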